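\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}

\begin{document}
\title{Optimal basis randomness in quantum cryptography\\
with long single-basis sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many random bits are needed to choose the bases in the BB84 and six-state protocols with ideal qubits. Against general coherent attacks, with composable security parameter $\eps$, a seed of $\log(1/\eps)+\log\log(1/\delta)+O(1)$ bits yields a fraction $1-\delta$ of the usual asymptotic key rate, however long the key. The basis stays fixed over long sequences of qubits, and each sequence is tested separately. We find the exact rate of this protocol as a function of the seed length. On a noiseless channel no other post-processing can exceed that rate, and on any channel a seed shorter than $\log(1/\eps)$ gives zero rate.
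\end{abstract}
\maketitle

\section{INTRODUCTION}

An eavesdropper who knows the encoding bases can read the BB84 \cite{BB84} or six-state \cite{six} signals without leaving a trace. Alice and Bob must therefore choose their bases unpredictably, and in the textbook protocols they spend fresh random numbers on every qubit. True randomness and fast switching are both costly, so it is natural to ask how little of them will do.

One way to economize is to keep the same basis for a sequence of $N$ qubits. Gisin \cite{gisin} showed that this gives Eve no extra Shannon information if she attacks the sequences one at a time and there are infinitely many of them. Lamoureux {\it et al.} \cite{source} reached the same conclusion for both protocols within a class of cloning attacks, checking the optimization for $N=2,3$ and requiring the sequences to be much shorter than the key. Hwang {\it et al.} \cite{hwang} treated coherent attacks on a scheme that repeats a shared basis string, assuming that the string is long enough. Some such condition is needed, because Eve can guess the basis of a whole sequence \cite{yuen,STK}.

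Other approaches have been studied as well. The slow basis choice of Sasaki, Tamaki and Koashi \cite{STK} is secure against general attacks, but retains only one detection per sequence. Pseudorandom bases were analyzed against intercept-resend attacks in Ref.~\cite{trush}. Strongly biased bases \cite{LCA} reduce the cost to that of locating the test qubits, about $\log n$ bits for each of them in a run of $n$ qubits \cite{cao}. To our knowledge, the optimal trade-off between basis randomness, security and key rate has not been determined.

Here we derive this trade-off, with no restriction on Eve's attack. Suppose that all the bases are computed from one shared secret seed of $r$ bits. We show that BB84 with error rate $Q$ and security parameter $\eps$ attains the asymptotic rate
\begin{equation}
\big(1-2^{-\lfloor \eps 2^r\rfloor}\big)\,[1-2h(Q)] ,
\label{main}
\end{equation}
where $h$ is the binary entropy and $\eps2^r$ is not an integer. The second factor is the Shor-Preskill rate \cite{SP}. For $\eps=10^{-10}$, a seed of 37 bits gives more than $99.98\%$ of that rate, whereas with 33 bits no post-processing gives a positive rate. We also find the exact optimal prefactor, which is slightly larger than the one in Eq.~(\ref{main}), and we treat the case where Alice and Bob share no seed. In all these schemes a sequence can be a fixed fraction of the whole raw key.

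The long sequences are what makes the seed so short. If only the overall error rate is tested, estimating the phase error rate within $\delta$ is a problem of list decoding from errors, which needs lists of size $\Omega(1/\delta^2)$ \cite{GV}. If each sequence is tested, it becomes a problem of list decoding from erasures, where lists of size $\Theta(\log(1/\delta))$ are necessary and sufficient \cite{RT,gur,BDT}. These combinatorial facts are known, and bases drawn from a code have been used for other tasks \cite{DFSS}. Our contribution is to show that the erasure problem governs the key rate exactly. This requires a security bound that is linear in the failure probability of the test, without the customary square root. Such bounds were recently obtained in Refs.~\cite{RegT,TRT}; we give a direct proof of the version we need.

Section II defines the protocol and computes its security for an arbitrary distribution of the bases. Sections III and IV optimize that distribution for the BB84 and six-state protocols. Section V proves a limit that holds for any post-processing, and Section VI concludes.

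\section{General security formalism}

\subsection{Protocol}

Logarithms are in base 2 and bit strings are added modulo 2. The set of bases is $\mathcal B=\{X,Z\}$ or $\{X,Y,Z\}$, and $b=|\mathcal B|$. A run consists of $K$ sequences of $N$ qubits, with $n=KN$. Alice and Bob each use one basis per sequence. These bases may have any joint distribution, independent of Alice's bit values and of Eve's initial information.

Fix integers $m,v,\ell$, an expected error rate $Q$ and a tolerance $\mu>0$. Put $q_+=Q+\mu\le 1/2$ and $q_-=\max\{0,Q-\mu\}$. Let $\mathcal T$ be the set of $N$-bit strings with weight between $q_-N$ and $q_+N$, so that $|\mathcal T|\le 2^{Nh(q_+)}$.

\begin{enumerate}
\item Alice encodes $n$ uniformly random bits and Bob measures them. Both then announce their bases. They keep the set $J$ of sequences where the bases agree, and we write $\theta=(\theta_j)_{j\in J}$ for these bases. The retained strings $x$ and $y$ have length $n'=N|J|$, and $e=x+y$.
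\item They publicly draw independent uniform binary matrices: $S_j$ of size $m\times N$ for each $j\in J$, $V$ of size $v\times n'$, and $H$ of size $\ell\times n'$. Alice announces every $S_jx_j$, and $Vx$.
\item For each $j\in J$, Bob takes the first $\hat e_j\in\mathcal T$ with $S_j\hat e_j=S_j(x_j+y_j)$. He aborts if some $\hat e_j$ does not exist or if $V(y+\hat e)\neq Vx$.
\item The keys are $Hx$ and $H(y+\hat e)$.
\end{enumerate}
Step 3 tests the error rate of every sequence, so no test positions have to be drawn. We write $S$ for the block-diagonal matrix formed by the $S_j$.

We use the standard composable definition \cite{PR}. The protocol is $\eps$-secure if, for every attack, its final state is within trace distance $\eps$ of the ideal state. In the ideal state, accepted keys are replaced by two copies of a uniform string independent of Eve's data.

By the {\it long-sequence limit} we mean $N\to\infty$ with $K$, $Q$ and the distribution of the bases fixed, and
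\[
\mu=N^{-1/3},\quad v=\lceil\sqrt N\rceil,\quad m=\lceil Nh(q_+)\rceil+v .
\]
Suppose that errors occur independently with probability $Q$. By Hoeffding's inequality and a union bound over $\mathcal T$, Bob then finds $\hat e=e$ and accepts, except with probability at most $K(2\exp(-2\mu^2N)+2^{-v})\to0$.

\subsection{Security against general attacks}

A {\it profile} is a list $A=(A_1,\dots,A_K)$ of nonempty subsets of $\mathcal B$. The set $A_j$ will consist of the bases in which sequence $j$ would pass the test. We say that $\theta$ {\it fits} $A$ if $\theta_j\in A_j$ for all $j\in J$. Define
\begin{gather}
c_1=1,\qquad c_2=h(q_+),\nonumber\\
c_3=q_++(1-q_-)\,h\Big(\frac{q_+-q_-/2}{1-q_-}\Big),\\
w_i=\max\{0,N-m-Nc_i\},\quad W(\theta,A)=\sum_{j\in J}w_{|A_j|}.\nonumber
\end{gather}
For a real number $w$, let
\begin{equation}
p=\max_A\,\Pr_\theta[\,\theta\text{ fits }A,\ W(\theta,A)<w\,],
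\label{p}
\end{equation}
and suppose that
\begin{equation}
\ell\le w-(b-1)K-3v .
\label{ell}
\end{equation}
We now bound the security parameter in terms of $p$.

{\it Bell decomposition.} As in Refs.~\cite{LC,SP}, Alice may prepare pairs $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and later measure $\sigma_\beta^T$ on her halves, where $\beta$ is her basis. After Eve's attack the global state can be taken pure, and it does not depend on the bases:
\begin{equation}
|\psi\rangle=\sum_P|P\rangle|E_P\rangle,\qquad |P\rangle=(I\otimes P)|\Phi\rangle^{\otimes n}.
\end{equation}
Here $P=(P_1,\dots,P_K)$ runs over Pauli strings modulo phases. The vectors $|E_P\rangle$ need not be orthogonal, but $\pi(P)=\langle E_P|E_P\rangle$ is a probability distribution. Let $e_\beta(P_j)$ mark the positions where $P_j$ anticommutes with $\sigma_\beta$. Then $e_X+e_Y+e_Z=0$, and any two of these strings determine $P_j$. Put
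\[
A_j(P)=\{\beta\in\mathcal B:\ e_\beta(P_j)\in\mathcal T\}.
\]

Fix the bases and give the discarded pairs to Eve. Measuring $x$ and $y$ amounts to measuring first $e$ and then $x$. The state $|P\rangle$ gives the definite outcome $e_j=e_{\theta_j}(P_j)$. We give $e$ to Eve as well, which cannot decrease the trace distance.

Bob's decision depends only on $(e,S,V)$. He accepts with $\hat e\ne e$ with probability at most $2^{-v}$, so these cases contribute at most $2^{-v}$ to the distance. In every other accepted case the keys agree and all $e_j$ lie in $\mathcal T$. Fix such a triple $(e,S,V)$.

For each $j\in J$ choose a basis $\theta'_j\ne\theta_j$ in $\mathcal B$, and label the Bell states compatible with $e$ by $f_j=e_{\theta'_j}(P_j)$. The unnormalized state is then
\[
|\psi_e\rangle=\sum_f|e,f\rangle|E_{e,f}\rangle .
\]
Let $O^a$ be Alice's observable with value $(-1)^{a\cdot x}$. On one pair $(\sigma^T\otimes I)|P\rangle=|P\sigma\rangle$. With a suitable choice of phases we thus have
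\begin{equation}
O^a|e,f\rangle=|e,f+a\rangle .
\label{shift}
\end{equation}

{\it Collisions.} Let $D$ consist of the rows of $S$ and $V$, say $d$ in all. The projector onto $Hx=k$, $Dx=z$ is
\begin{equation}
2^{-\ell-d}\sum_{u,u'}(-1)^{u\cdot k+u'\cdot z}\,O^{H^Tu+D^Tu'} .
\end{equation}
The real channel performs this measurement, outputs $(k,z)$ and traces out the pairs. The ideal channel is obtained by keeping only the terms with $u=0$. Let $\Delta$ be the difference of the two channels, extended by the identity on Eve's system.

Say that $f$ and $f'$ {\it collide} if $f+f'\in H^Tu+\row(D)$ for some $u\ne0$, where $\row$ denotes the row space and $f=f'$ is allowed. By Eq.~(\ref{shift}), $\Delta$ annihilates every term containing $|e,f\rangle\langle e,f'|$ unless $f$ and $f'$ collide.

{\it Counting.} The pair $(e,f)$ determines $A_j(P)$ for all $j\in J$. Let $G$ be the set of $f$ for which $W(\theta,A(P))\ge w$. For a given set $A_j\ni\theta_j$ of size $i$, at most $2^{Nc_i}$ strings $f_j$ are possible:
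\begin{itemize}
\item For $i=1$ this is trivial.
\item For $i=2$, a specified one of $f_j$ and $f_j+e_j$ lies in $\mathcal T$.
\item For $i=3$, both lie in $\mathcal T$. If $f_j$ has $\nu$ ones outside the support of $e_j$, then $|e_j|+2\nu=|f_j|+|f_j+e_j|\le2q_+N$. So $f_j$ has at most $(q_+-q_-/2)N$ ones on at most $(1-q_-)N$ positions, and is unconstrained on at most $q_+N$ others.
\end{itemize}
After adding $\row(S_j)$, these strings fill at most a fraction $\min\{1,2^{Nc_i+m-N}\}=2^{-w_i}$ of all $N$-bit strings. There are at most $2^{(b-1)K}$ choices for the sets $A_j\ni\theta_j$. Hence $G+\row(D)$ fills at most a fraction $2^{v+(b-1)K-w}$ of all $n'$-bit strings.

For $u\neq0$ the vector $H^Tu$ is uniform. By Eq.~(\ref{ell}), any fixed $f$ therefore collides with some element of $G$ with probability at most
\begin{equation}
2^{\ell+v+(b-1)K-w}\le 2^{-2v}.
\label{coll}
\end{equation}

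{\it Trace distance.} Write $\psi_e=\phi+\chi$, where $\phi$ contains the terms with $f\in G$. Let $\phi'$ and $\chi'$ be the parts of $\phi$ and $\chi$ whose labels collide with some element of $G$. Then
\[
\Delta(\phi\phi^\dagger)=\Delta(\phi'\phi'^\dagger),\qquad
\Delta(\phi\chi^\dagger)=\Delta(\phi\chi'^\dagger).
\]
A channel does not increase the trace norm of any operator, so
\begin{equation}
\tfrac12\|\Delta(\psi_e\psi_e^\dagger)\|_1\le\|\phi'\|^2+2\|\phi\|\,\|\chi'\|+\|\chi\|^2 .
\end{equation}
By Eq.~(\ref{coll}) and Jensen's inequality, the average over $H$ is at most
\[
(\|\chi\|+2^{-v}\|\phi\|)^2\le\|\chi\|^2+2\cdot2^{-v}\|\psi_e\|^2 .
\]
Now sum over $e$ and average over the bases. The terms $\|\chi\|^2$ give at most
\[
\sum_P\pi(P)\Pr_\theta[\,\theta\text{ fits }A(P),\ W(\theta,A(P))<w\,]\le p .
\]
In the last step any empty $A_j(P)$ is replaced by a singleton, which can only enlarge the event. Adding the contribution of $\hat e\neq e$ proves the following finite-size bound.

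\begin{theorem}
For any $K$, any $N$ and any distribution of the bases, the protocol with key length (\ref{ell}) is $(p+3\cdot2^{-v})$-secure against all attacks.
\end{theorem}

The proof uses nothing about $|\psi\rangle$ except its independence of the bases. It therefore also covers basis-independent loss, provided that each sequence consists of the first $N$ detections in a fixed time window and the run is aborted when a window contains fewer.

\subsection{A matching attack}

In the long-sequence limit the $c_i$ tend to
\[
\bar c_1=1,\quad \bar c_2=h(Q),\quad \bar c_3=Q+(1-Q)h\Big(\frac{Q}{2-2Q}\Big),
\]
and $w_i/N$ tends to
\begin{equation}
R_i=\max\{0,\,1-h(Q)-\bar c_i\}.
\end{equation}
Here $R_2$ and $R_3$ are the usual one-way rates of the BB84 \cite{SP} and six-state \cite{Lo} protocols, and $0=R_1\le R_2\le R_3$. For a target rate $R>0$ put $\ell=\lfloor Rn\rfloor$ and
\begin{gather}
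\rho(\theta,A)=\frac1K\sum_{j\in J}R_{|A_j|},\nonumber\\
p(R)=\max_A\,\Pr_\theta[\,\theta\text{ fits }A,\ \rho(\theta,A)<R\,].
\label{pR}
\end{gather}
Suppose that $R$ is not one of the finitely many values of $\rho$, and take $w=\ell+(b-1)K+3v$. For large $N$ the conditions $W<w$ and $\rho<R$ coincide, so Theorem 1 gives security $p(R)+o(1)$. We show that Eve attains this value.

She picks a profile $A$ that maximizes Eq.~(\ref{pR}). To each qubit of sequence $j$ she applies an independent random Pauli operator, distributed as follows.
\begin{itemize}
\item If $A_j=\{\beta\}$, then $e_\beta=1$ with probability $Q$, and the error bit of a second basis is uniform and independent of $e_\beta$.
\item If $A_j=\{\beta,\beta'\}$, then $e_\beta$ and $e_{\beta'}$ are independent, each equal to 1 with probability $Q$.
\item If $|A_j|=3$, each nontrivial Pauli operator has probability $Q/2$.
\end{itemize}
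She keeps the purification, so the vectors $|E_P\rangle$ are orthogonal.

Consider a $\theta$ that fits $A$ and has $\rho=\rho(\theta,A)<R$. The observed errors are independent with rate $Q$, so Bob accepts with probability $1-o(1)$. Eve reads $e$ from her register. The string $x$ is uniform and independent of $(e,S,V)$, and by Eq.~(\ref{shift}) Eve's remaining state is
\[
|\varphi_x\rangle=\sum_f\sqrt{\pi(f|e)}\,(-1)^{f\cdot x}|f\rangle .
\]
The conditional entropy of $f_j$ given $e_j$ is $N\bar c_i$, where $i=|A_j|$.

Fix $\gamma>0$ with $\rho+2\gamma<R$. Let $F_j$ be the set of $f_j$ that satisfy two conditions:
\begin{itemize}
\item $\pi(f_j|e_j)\le2^{-N(\bar c_i-\gamma)}$;
\item the other elements of $f_j+\row(S_j)$ have total conditional probability at most $2^{m-N+\gamma N}$.
\end{itemize}
Over $(e,f,S)$, the first holds with probability $1-o(1)$ by the law of large numbers. So does the second, by Markov's inequality, since each other string falls in that coset with probability at most $2^{m-N}$.

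As $m\ge Nh(Q)$, a coset that meets $F_j$ has probability at most $2^{m-N+N(R_i+2\gamma)}$ for large $N$. Put $F=\prod_{j\in J}F_j$. The part of $F$ in any coset of $\row(S)$ then has probability at most
\[
\lambda=2^{|J|m-n'+n(\rho+2\gamma)} .
\]

Let $\Pi_F$ project onto the labels in $F$. A distinguisher who is given Alice's key $k$ and the syndrome $z$ tests whether Eve's state lies in
\begin{equation}
\mathrm{span}\{\Pi_F|\varphi_x\rangle:\ Sx=z,\ Hx=k\}.
\label{span}
\end{equation}
For the real key, the test succeeds with probability at least $\|\Pi_F\varphi_x\|^2$, which is $1-o(1)$ on average.

For the ideal key, $k$ is uniform and Eve's state $\omega_z$ is the average of $|\varphi_x\rangle\langle\varphi_x|$ over $Sx=z$. This state is block diagonal with respect to the cosets of $\row(S)$. Hence $\Pi_F\omega_z\Pi_F$ has operator norm at most $\lambda$. With probability $1-o(1)$ the matrix $S$ has full row rank, and then the dimensions of the spaces (\ref{span}), summed over $k$, total at most $2^{n'-|J|m}$. In that case the test succeeds with probability at most
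\[
2^{-\ell}\,2^{n'-|J|m}\lambda=2^{n(\rho+2\gamma)-\ell}\to0 .
\]
The distinguisher answers ``real'' when $\theta$ fits $A$, $\rho<R$, Bob accepts and the test succeeds. Its advantage tends to $p(R)$, which proves the next statement.

\begin{theorem}
Let $R>0$ differ from all values of $\rho(\theta,A)$. In the long-sequence limit with $\ell=\lfloor Rn\rfloor$, the smallest security parameter of the protocol converges to $p(R)$.
\end{theorem}

We write $R(\eps)$ for the supremum of the rates that are $\eps$-secure for all large $N$. Shortening the key preserves security, so the finitely many excluded rates do not affect this supremum.

\section{BB84 protocol with correlated bases}

For BB84 a retained sequence is worth $R_2$ if $A_j=\mathcal B$, and nothing if $A_j$ is a singleton. A singleton represents a guess by Eve of the basis. We assume $R_2>0$.

\subsection{BB84 - general attack - independent sequences}

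We begin with the basis choices of Refs.~\cite{gisin,source}, where Alice and Bob each draw a uniform basis for every sequence. Given $J$, the string $\theta$ is uniform, so it fits a profile with $t$ singletons in $J$ with probability $2^{-t}$. Apply Theorem 1 to each $J$, with $w=(|J|-t)w_2$. For every integer $t\geq0$, a key of length
\begin{equation}
\ell=\lfloor(|J|-t)\,w_2\rfloor-K-3v
\end{equation}
is then $(2^{-t-1}+3\cdot2^{-v})$-secure. The run is aborted if $\ell\le0$.

If the uniform bases are shared in advance, nothing is discarded. Theorem 2 then gives
\begin{equation}
R(\eps)=\Big(1-\frac{\lfloor\log(1/\eps)\rfloor}{K}\Big)R_2
\end{equation}
whenever $\log(1/\eps)<K$ is not an integer. Thus the reuse of bases costs exactly $\lfloor\log(1/\eps)\rfloor$ sequences, and a relative loss $\delta$ requires about $\log(1/\eps)/\delta$ random bits. Correlating the bases of different sequences does much better.

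\subsection{BB84 - general attack - shared seed}

Let Alice and Bob share a secret seed $s$, uniform on $M=2^r$ values with $r\ge1$. A public table with $M$ rows and $K$ columns gives the bases $\theta_j(s)$. The seed is revealed during the run, and $r$ bits of the new key can replace it. Assume that $\eps M$ is not an integer, and put
\begin{equation}
L=\lfloor\eps M\rfloor+1 .
\end{equation}

No sequence is discarded, so $\rho$ depends only on $A$. A profile fits with probability above $\eps$ if at least $L$ seeds fit it, and with probability below $\eps$ otherwise. The smallest profile fitted by a set $U$ of seeds is $A_j=\theta_j(U)$. For either protocol, Theorem 2 therefore gives
\begin{equation}
R(\eps)=\min_{|U|=L}\frac1K\sum_{j=1}^KR_{|\theta_j(U)|}.
\label{table}
\end{equation}
The minimum is at most the average over $U$, so every table satisfies
\begin{equation}
R(\eps)\le R^*=\max_g\ \mathbb E_U\,R_{|g(U)|},
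\label{star}
\end{equation}
where $g$ ranges over single columns, that is, maps from seeds to bases. Equality holds for the table made of all permutations of a maximizing $g$.

Far fewer columns are enough in order to approach $R^*$. Draw $K$ of these permutations independently. For a fixed $U$, Hoeffding's inequality shows that the mean in Eq.~(\ref{table}) falls below $R^*-\gamma R_b$ with probability at most $\exp(-2\gamma^2K)$. There are at most $M^L$ sets $U$. Hence a table with rate at least $R^*-\gamma R_b$ exists for every $K\ge rL/\gamma^2$.

The probability that a column is constant on a random $U$ is at least
\begin{equation}
\delta_b(M,L)=\binom ML^{-1}\sum_{\beta\in\mathcal B}\binom{M_\beta}{L},
\label{delta}
\end{equation}
where the integers $M_\beta$ sum to $M$ and differ by at most one. This follows from the convexity of $\binom{\cdot}{L}$, and a balanced column attains the bound. For BB84 we conclude that $R^*=(1-\delta_2)R_2$.

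\begin{theorem}
With a shared seed of $r$ bits, $M=2^r$, $\eps M$ not an integer and $L=\lfloor\eps M\rfloor+1$, the largest BB84 rate $R(\eps)$ over all $K$ and all tables is exactly
\begin{equation}
R^*=\Big(1-2^{1-L}\prod_{i=0}^{L-1}\frac{M-2i}{M-i}\Big)[1-2h(Q)] .
\end{equation}
\end{theorem}

The product lies between 0 and 1, which gives Eq.~(\ref{main}). For $\eps=10^{-10}$ and $r=34,35,36,37$, the relative loss is at most $1/2$, $1/8$, $1/64$ and $1/8192$, respectively.

If $\eps\le1/4$, each factor of the product is at least $2/3$ and the first equals 1. Therefore
\[
3^{-\lfloor\eps M\rfloor}\le\delta_2\le2^{-\lfloor\eps M\rfloor}.
\]
For a relative loss of at most $\delta\le1/2$, it is thus necessary that $\eps M\ge\log(1/\delta)/\log3$ and sufficient that $\eps M\ge\log(1/\delta)+1$. Both statements extend to integer $\eps M$, since $R(\eps)$ is nondecreasing. The shortest seed consequently obeys
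\begin{equation}
-1\le r_{\min}-\log\frac1\eps-\log\log\frac1\delta\le2 .
\label{rmin}
\end{equation}

The table need not be stored. The small-bias construction of Refs.~\cite{NN,AGHP} gives an explicit one. Regard $s$ as an element of $\mathbb F_{2^r}$, and let $\Lambda_s$ be the binary polynomial whose $rL$ coefficients are the bits of $(1,s,\dots,s^{L-1})$. Index $K=4^a$ columns by pairs $\alpha,\alpha'\in\mathbb F_{2^a}$, and let the bit $\mathrm{tr}[\alpha'\Lambda_s(\alpha)]$ select the basis, where $\mathrm{tr}$ is the field trace.

By the Vandermonde determinant, the $\Lambda_s$ of any nonempty set of at most $L$ seeds have a nonzero sum. The bias over the columns of the corresponding parity is the fraction of $\alpha$ that are roots of this sum, at most $rL2^{-a}$. The indicator that $L$ bits are equal is $2^{1-L}$ times the sum of the $\pm1$-valued parities of their even subsets. Hence the relative loss in Eq.~(\ref{table}) is at most
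\[
2^{1-L}+\frac{rL}{\sqrt K}.
\]

As an example at finite $N$, take $r=38$ and $K=4096$. In a uniformly random table, some 28 rows agree on 71 columns with probability at most $2^{38\cdot28+12\cdot71-27\cdot71}=1/2$. For a table where this does not happen, $w=4026\,w_2$ gives $p\le27\cdot2^{-38}$. With $v=42$, Theorem 1 certifies $\lfloor4026\,w_2\rfloor-4222$ key bits at $\eps=10^{-10}$.

\subsection{BB84 - general attack - separate seeds}

Now let Alice and Bob hold independent seeds, each uniform on $M$ values, with $L$ as before. A column assigns a basis to each of Alice's $M$ seeds and each of Bob's $M$ seeds. We first take all $2^{2M}$ columns, so that every pair of seeds retains exactly half of the sequences.

Fix a profile, and form the bipartite graph whose edges are the pairs of seeds that fit it. Suppose that this graph has no matching of size $L$. By K\"onig's theorem its edges are then covered by at most $L-1$ vertices, so the profile fits with probability at most $(L-1)/M<\eps$.

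Otherwise, choose $L$ disjoint fitting pairs. If $A_j$ is a singleton, none of these pairs has both of its bases equal to the excluded basis in column $j$. For each of the two possible excluded bases, this happens in a fraction $(3/4)^L$ of the columns. The profile thus has at most $2(3/4)^LK$ singletons, and Theorem 2 gives the following bound.

\begin{theorem}
With separate seeds of $r$ bits each and $\eps2^r$ not an integer, there is a table for which BB84 attains
\begin{equation}
R(\eps)\ge\tfrac12\big[1-4(3/4)^L\big]\,[1-2h(Q)] .
\end{equation}
\end{theorem}

The factor $1/2$ is the usual sifting loss. The argument involves $M^{O(L)}$ column averages, so sampling $O(rL/\gamma^2)$ columns preserves all of them within $\gamma$, as above. Once again, $\log(1/\eps)+\log\log(1/\delta)+O(1)$ bits per party give a relative loss of at most $\delta$.

\section{Six-state protocol with correlated bases}

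With three bases Eve has an additional option. Instead of guessing the basis of a sequence, she can bet that one basis is not used. This lowers the value of the sequence from $R_3$ to $R_2$. We assume $R_3>0$.

\subsection{Six-state - general attack - independent sequences}

For shared uniform bases, a profile with $t_1$ singletons and $t_2$ pairs fits with probability $3^{-t_1}(2/3)^{t_2}$. If $\eps$ is not of this form, Theorem 2 gives
\begin{equation}
R(\eps)=R_3-\frac1K\max\,[\,t_1R_3+t_2(R_3-R_2)\,].
\end{equation}
The maximum is over $t_1+t_2\le K$ with $3^{-t_1}(2/3)^{t_2}>\eps$. As for BB84, the cost is $O(\log(1/\eps))$ sequences.

\subsection{Six-state - general attack - shared seed}

Equation (\ref{star}) and its achievability were derived for both protocols, so it remains to evaluate $R^*$. Suppose that a column assigns basis $\beta$ to $M_\beta$ seeds, and put
\[
\tau_1=\sum_\beta\frac{\binom{M_\beta}{L}}{\binom ML},\qquad
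\tau_2=\sum_\beta\frac{\binom{M-M_\beta}{L}}{\binom ML}.
\]
A random $U$ shows exactly one basis with probability $\tau_1$, and exactly two with probability $\tau_2-2\tau_1$. Substituting in Eq.~(\ref{star}) gives the optimal rate.

\begin{theorem}
Under the conditions of Theorem 3, the largest six-state rate over all $K$ and all tables is exactly
\begin{equation}
R^*=\max\,[\,R_3-(R_3-R_2)\tau_2-(2R_2-R_3)\tau_1\,],
\end{equation}
where the maximum is over $M_X+M_Y+M_Z=M$.
\end{theorem}

A uniformly random column misses some basis on $U$ with probability at most $3(2/3)^L$, so the relative loss is at most this number. It is also at least $\delta_3(M,L)$, and for $\eps\le1/6$,
\[
\delta_3(M,L)\ge\prod_{i=0}^{L-1}\frac{M/3-i}{M-i}\ge5^{-L}.
\]
Hence $r_{\min}=\log(1/\eps)+\log\log(1/\delta)+O(1)$ for the six-state protocol too.

\section{Arbitrary processing of $n$-qubit strings}

We now drop both the sequence structure and the post-processing of Section II. Alice encodes an $n$-bit string $x$, with any distribution, in bases that are arbitrary functions of a seed $s$ uniform on $M$ values. Bob may know $s$ and may treat the qubits in any way, but the two share no other secret. They hold any classical public discussion, using unlimited private randomness. At the end they either abort publicly or output $\ell$-bit keys $k_A$ and $k_B$.

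Suppose that the protocol is $\eps$-secure and aborts with probability at most $\eta$ on some honest channel. Let $L\le M$ be any integer with
\[
\xi=L/M-\eps-\eta>0 .
\]
Averaging Eq.~(\ref{delta}) over the $n$ positions shows that some set $U$ of $L$ seeds prescribes common bases on a set $T$ of at least $\delta_b(M,L)\,n$ positions. Eve measures these qubits in those bases and forwards everything through the honest channel. If $s\in U$, she learns $x_T$ and the run is distributed exactly as an honest one.

Let $C$ be the public transcript. Eve lists every key $k$ for which
\[
\Pr[k_A=k\,|\,s,x,C]\ge\xi/2
\]
in the honest run, for some $s\in U$ and some $x$ consistent with her outcomes. The list has at most $2L\,2^{n-|T|}/\xi$ entries. Consider the event that the protocol accepts and either $k_A\ne k_B$ or $k_A$ is on the list. In the ideal state, its probability is at most $2L\,2^{n-|T|-\ell}/\xi$.

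In the real run, fix $s\in U$ and $x$. Alice and Bob then start in a product state, and conditioning on public messages preserves the product form. So $k_A$ and $k_B$ are independent given $(s,x,C)$. They are therefore equal and off the list with probability at most $\xi/2$. The event thus has real probability at least $L/M-\eta-\xi/2=\eps+\xi/2$. Security forces $2L\,2^{n-|T|-\ell}/\xi\ge\xi/2$, which is the following bound.

\begin{theorem}
Every such protocol satisfies
\begin{equation}
\ell\le[1-\delta_b(M,L)]\,n+\log L+2\log(2/\xi).
\end{equation}
\end{theorem}

Let $n\to\infty$ and $\eta\to0$. If $M<1/\eps$, we may take $L=1$, for which $\delta_b=1$. The key length then stays bounded on every channel. In general, $L=\lfloor\eps M\rfloor+1$ bounds the rate by $1-\delta_b(M,L)$. For $Q=0$ we have $R_2=R_3=1$, and this bound equals the rate of Theorems 3 and 5. On a noiseless channel those rates are therefore optimal among all the protocols of this section.

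With separate seeds, the same bound applies to Bob's seed if he measures before the discussion. Eve then measures after the honest channel, and Bob's seed and outcomes take the place of $(s,x)$. The leading term $\log(1/\eps)$ of Section III~C is thus necessary for each party.

\section{Conclusion}

Keeping the basis fixed over long sequences is secure against general attacks, even when the number of sequences does not grow with the key. When each sequence is tested separately, the asymptotic security parameter equals a classical guessing probability. Optimizing that probability shows that $\log(1/\eps)+\log\log(1/\delta)+O(1)$ random bits for the bases give a fraction $1-\delta$ of the usual key rate.

The leading term is necessary for every channel and every post-processing. For a shared seed, the full trade-off is optimal among all post-processings at $Q=0$. For $Q>0$ we have proved it optimal only for the one-way hashing of Section II, and other methods are known to improve the rate itself.

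Three limitations should be kept in mind. First, $r$ counts only the basis choices, as in Refs.~\cite{gisin,source}; Alice's bit values and the public hash functions need randomness of their own. Second, the statistical tolerance is set by $N$ rather than $n$, so the asymptotic rate is approached more slowly than with one global test. Third, the devices must not leak the basis. Multiphoton pulses do leak it, so our results do not extend to attenuated laser sources.

\end{document}
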